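\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{cite}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist{itemsep=2pt,topsep=4pt,leftmargin=*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\dist}{dist}

\title{Sharper Lower Bounds for Trifferent Codes via Perfect Matchings and Triangle-Free $3$-Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T(n)$ be the largest size of a ternary code of length $n$ in which any three distinct codewords show all three symbols in some coordinate. Han, Sun, and Ge proved that $T(n)\ge c\sqrt n\,(9/5)^{n/4}$. The best published bound, obtained by Sun and Ge from perfect matchings, is $T(n)\ge e^{-o(n)}(4096/2187)^{n/4}$. We prove that
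$T(n)\ge c\,n^{-1/4}(4096/2187)^{n/4}$
for an absolute constant $c>0$. The codewords are perfect matchings of a random $9$-regular bipartite multigraph. The hypergraph of non-separated triples has large codegrees, so we do not attempt to make it linear. We show instead, by exact first-moment formulas for up to four matchings, that its triangles become rare under random thinning. A theorem of Cooper and Mubayi then gives a code that is larger, by a factor of order $\sqrt n$, than the one given by the deletion method.
\end{abstract}

\section{Introduction}

Write $[q]=\{1,\ldots,q\}$. A coordinate \emph{separates} three words of $[q]^n$ if their symbols there are pairwise distinct. A subset of $[q]^n$ is a \emph{$q$-ary perfect $3$-hash code} if any three of its words are separated by some coordinate, and $H_{q,3}(n)$ denotes the largest size of such a code. For $q=3$ these codes are called \emph{trifferent}, and we put $T(n)=H_{3,3}(n)$.

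The \emph{trifference problem} asks for the growth of $T(n)$. It is the first open case of perfect hashing \cite{FK84,KM88} and a basic problem of zero-error list decoding \cite{Elias88}. Its linear version is equivalent to problems on minimal codes and strong blocking sets \cite{BDGP24}.

\subsection{Classical Bounds and Recent Progress}

The classical upper bound is $T(n)\le2(3/2)^n$; see \cite{Elias88}. Bhandari and Khetan lowered it by a factor of order $n^{2/5}$ \cite{BK25}, and later by a factor of order $n^{1/2}$ \cite{BK26}. A recent preprint \cite{Upper26} shows that the exponential base is strictly smaller than $3/2$.

On the other side, K\"orner and Marton \cite{KM88} proved $T(n)=\Omega((9/5)^{n/4})$ by concatenating a random $9$-ary code with the Tetra code. Han, Sun, and Ge \cite{HSG26} thinned the hypergraph of non-separated triples until it became locally sparse, and obtained
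\begin{equation}\label{eq:hsg}
 T(n)\ge c\sqrt n\left(\frac95\right)^{n/4}.
\end{equation}
The base $(9/5)^{1/4}=1.15829\ldots$ was then raised to $1.15834\ldots$ by Yuan and Zhu \cite{YZ26}, and independently to $1.162579$ by Bhandari and Khetan \cite{BK26}.

The closest earlier work is that of Sun and Ge \cite{SG26}. They chose the outer codewords among the perfect matchings of a $9$-regular bipartite graph and reached the base $(4096/2187)^{1/4}=1.16984\ldots$. From a graph with $2N$ vertices and girth at least $g$, they obtain
\begin{equation}\label{eq:sg}
 T(4N)\ge\frac56\,3^{-N/g}\left(\frac{4096}{2187}\right)^{N}.
\end{equation}
Since necessarily $g=O(\log N)$, the prefactor in \eqref{eq:sg} is at most $\exp(-\Omega(N/\log N))$.

\subsection{Main Results}

We replace that prefactor by a small power of the length.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for all sufficiently large $n$,
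\[
 T(n)\ge c\,n^{-1/4}\left(\frac{4096}{2187}\right)^{n/4}.
\]
\end{theorem}

This exceeds \eqref{eq:hsg} exponentially, and it exceeds \eqref{eq:sg} by a factor $\exp(\Omega(n/\log n))$. The exponential base is that of Sun and Ge; we do not improve it.

The Tetra code $\{(a,b,a+b,a-b):a,b\in\mathbb F_3\}$ is a trifferent code with nine words \cite[Th.~1]{KM88}. Substituting its words for the symbols of a $9$-ary code gives
\begin{equation}\label{eq:concat}
 T(4N)\ge H_{9,3}(N).
\end{equation}
Theorem~\ref{thm:main} therefore reduces to a statement about outer codes.

\begin{theorem}\label{thm:outer}
There is an absolute constant $c_1>0$ such that, for all sufficiently large $N$,
\[
 H_{9,3}(N)\ge c_1N^{-1/4}\left(\frac{4096}{2187}\right)^{N}.
\]
\end{theorem}

The use of perfect matchings comes from \cite{SG26}, and thinning before applying an independent-set theorem comes from \cite{HSG26}. Deleting close pairs, and averaging jointly over the constraint system and the thinning, appear in \cite{BK26}. Our main task is to control triangles in the presence of large codegrees.

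\subsection{Organization}

Section~\ref{sec:hypergraph} defines the random hypergraph and explains the plan. The required counts are proved in Section~\ref{sec:counts} and are used in Section~\ref{sec:thinning} to extract a triangle-free subhypergraph. Both theorems are deduced in Section~\ref{sec:proof}. Section~\ref{sec:conclusion} treats codes with several separating coordinates and lists open questions.

\section{The Bad-Triple Hypergraph and Proof Strategy}\label{sec:hypergraph}

Logarithms are natural, $\dist$ is the Hamming distance, and $N$ is sufficiently large. We write $A\lesssim B$ if $A\le N^{O(1)}B$. Throughout,
\[
 \Lambda=\frac{8^8}{9^7}=\left(\frac{4096}{2187}\right)^2,
 \qquad X=\Lambda^N,
 \qquad \log\Lambda=1.25496\ldots.
\]

\subsection{Hypergraph Preliminaries}

In a $3$-uniform hypergraph $\mathcal G$, the \emph{degree} of a vertex and the \emph{codegree} of a pair of vertices are the numbers of edges containing them. We write $\Delta(\mathcal G)$ for the maximum degree and $\alpha(\mathcal G)$ for the largest size of a vertex set containing no edge.

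\begin{definition}
A \emph{triangle} consists of distinct vertices $u,v,w$ and distinct edges $e,f,g$ with $u,v\in e$, $v,w\in f$, $w,u\in g$, and $\{u,v,w\}\cap e\cap f\cap g=\varnothing$.
\end{definition}

In the $3$-uniform case, the edges of a triangle therefore have the form
\begin{equation}\label{eq:triangle}
 \{u,v,w'\},\quad\{v,w,u'\},\quad\{w,u,v'\},
 \qquad u',v',w'\notin\{u,v,w\}.
\end{equation}
The vertices $u',v',w'$ need not be distinct, so a triangle spans four, five, or six vertices.

\begin{theorem}[Cooper--Mubayi \cite{CM15}]\label{thm:cm}
There is an absolute constant $C_{\mathrm{CM}}$ such that every triangle-free $3$-uniform hypergraph $\mathcal G$ with $\Delta(\mathcal G)\le\Delta$, where $\Delta\ge3$, has chromatic number at most $C_{\mathrm{CM}}\sqrt{\Delta/\log\Delta}$. In particular,
\[
 \alpha(\mathcal G)\ge\frac{|V(\mathcal G)|}{C_{\mathrm{CM}}}\sqrt{\frac{\log\Delta}{\Delta}}.
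\]
\end{theorem}

This is the $3$-uniform case of their theorem on hypergraphs of rank three. It makes no assumption on codegrees.

\subsection{The Bad-Triple Hypergraph}

Identify a word $x\in[9]^N$ with the subset $\{(i,x(i)):i\in[N]\}$ of $\Omega=[N]\times[9]$. Let $\pi$ be a uniformly random permutation of $\Omega$, and put
\[
 S=\{x\in[9]^N:\text{the set }\pi(x)\text{ is again a word}\}.
\]
Regard each $\omega\in\Omega$ as an edge from the first coordinate of $\omega$ to the first coordinate of $\pi(\omega)$. This gives a $9$-regular bipartite multigraph, and $S$ is its set of perfect matchings.

A triple of words, possibly with repetitions, is \emph{bad} if no coordinate separates it. Let $\mathcal H$ be the hypergraph on $S$ whose edges are the bad triples of distinct words. Its independent sets are perfect $3$-hash codes. Hence, for every $\pi$,
\begin{equation}\label{eq:alpha}
 H_{9,3}(N)\ge\alpha(\mathcal H).
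\end{equation}

\subsection{Proof Strategy}

The expected number of vertices of $\mathcal H$ is $\mu=\Theta(\sqrt N X)$, and the expected number of edges is $O(N^2\mu^2)$. We keep each vertex with probability $X^{-1/2+\eta}$ for a small constant $\eta>0$, so that the degree scale remains exponential in $N$. The logarithm in Theorem~\ref{thm:cm} is then worth a factor $\sqrt N$.

In \cite{HSG26}, pairs of edges sharing two vertices become rare after thinning and can be deleted. Here the pairs of words with codegree close to $X^{1/2}$ are an obstacle. They are too numerous to be deleted, and their codegrees are too large to disappear under thinning. We keep these pairs. We show that they are essentially confined to distances between $0.32N$ and $0.35N$, and that pairs in this range create few triangles.

\section{Degree and Short-Cycle Estimates}\label{sec:counts}

\subsection{An Exact Formula}

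The \emph{diagram} of a $k$-tuple of subsets of $\Omega$ is the list of the sizes $n_I$, $I\subseteq[k]$, of the regions of its Venn diagram. Let $\mathcal F$ be the family of all $k$-tuples of words with a given diagram. The image of such a tuple under $\pi$ is uniformly distributed over the $(9N)!/\prod_I n_I!$ tuples of sets with that diagram, and exactly $|\mathcal F|$ of these consist of words. Therefore
\begin{equation}\label{eq:diagram}
 \E\,|\mathcal F\cap S^k|=\frac{|\mathcal F|^2\prod_I n_I!}{(9N)!}.
\end{equation}
The diagram determines all distances. It also determines the number of coordinates separating three words $x,y,z$, which equals
\begin{equation}\label{eq:separating}
 N-|x\cap y|-|y\cap z|-|z\cap x|+2|x\cap y\cap z|.
\end{equation}

A \emph{hinge} is an ordered quadruple of words $(x,x';y,z)$ such that $(x,x',y)$ and $(x,x',z)$ are both bad. Its \emph{type} $(a,b,c,t,d_1,d_2,d_3,d_4)$ is defined as follows.
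\begin{itemize}
\item Among the coordinates where $x$ and $x'$ agree, $a$ counts those with $x(i)\ne y(i)=z(i)$. Similarly, $b$ and $c$ count those where $y$, respectively $z$, is the odd one out, and $t$ counts those that separate $x,y,z$.
\item Where $x$ and $x'$ differ, each of $y,z$ agrees with one of them. The numbers $d_1,\ldots,d_4$ count the four possibilities.
\end{itemize}
We always write $s=a+b+c+t$ and $d=d_1+\cdots+d_4=\dist(x,x')$. Put
\[
 \mu=\frac{81^N}{\binom{9N}{N}},
 \qquad
 \nu_j=64^j\,\frac{\binom Nj}{\binom{8N}{j}}\quad(0\le j\le N).
\]

\begin{lemma}\label{lem:formula}
The expected number of hinges in $S^4$ of a given type is
\begin{equation}\label{eq:formula}
 \mu\,\nu_{d+s}\binom{a+t}{t}\binom{b+t}{t}\binom{c+t}{t}\frac{49^t}{\binom{8N-d-s}{t}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $e=N-d-s$. The sixteen regions of the Venn diagram have the following sizes.
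\begin{center}
\begin{tabular}{lcccccccc}
\toprule
words containing it & all & $x,x'$ & $y,z$ & $y$ & $x,x',z$ & $z$ & $x,x',y$ & none\\
size & $e$ & $a+t$ & $a$ & $b+t$ & $b$ & $c+t$ & $c$ & $8N-d-s-t$\\
\bottomrule
\end{tabular}
\end{center}
The other eight regions lie in exactly one of $x,x'$, and have sizes $d_1,d_1,\ldots,d_4,d_4$. By \eqref{eq:separating}, every quadruple of words with this diagram is a hinge, and its type can be read off from the sizes. Thus the family $\mathcal F$ in \eqref{eq:diagram} consists exactly of the hinges of the given type, and
\[
 |\mathcal F|=\frac{N!}{e!\,a!\,b!\,c!\,t!\,d_1!\cdots d_4!}\,9^N8^{d+s}7^t.
\]
The expectation is consequently
\[
 \frac{N!^2\,81^N64^{d+s}49^t}{(9N)!\,e!}\cdot
 \frac{(a+t)!\,(b+t)!\,(c+t)!\,(8N-d-s-t)!}{a!\,b!\,c!\,t!^2}.
\]
This equals \eqref{eq:formula}, because $\mu\nu_j=N!^2\,81^N64^j(8N-j)!/\bigl((9N)!\,(N-j)!\bigr)$.
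\end{proof}

Any triple $(x,y,z)$ can be viewed as the hinge $(x,x;y,z)$. The case $d=0$ of the lemma therefore counts arbitrary triples, and the bad ones are those with $t=0$. In particular, $\E|S|=\mu$, and the expected number of ordered pairs in $S$ at distance $j$ is $\mu\nu_j$. These two special cases are the familiar moment computations for matchings in random regular graphs; compare \cite{BM86}.

\subsection{Average Degree}

\begin{lemma}\label{lem:degree}
We have $\mu=\Theta(\sqrt NX)$ and, for every fixed $\theta\ge1$,
\begin{equation}\label{eq:generating}
 \sum_{j=0}^N\nu_j\theta^j
 =O(\sqrt N)\left[\frac{7^7\theta}{8^6}\left(1-\frac1{64\theta}\right)^{-7}\right]^N.
\end{equation}
Moreover, $\E|E(\mathcal H)|\le C_0N^2\mu^2$ for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
The first assertion is Stirling's formula. Since $\nu_{N-i}=64^{N-i}\binom{7N+i}{i}/\binom{8N}{N}$, the negative binomial series gives
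\[
 \sum_j\nu_j\theta^j\le\frac{(64\theta)^N}{\binom{8N}{N}}\left(1-\frac1{64\theta}\right)^{-7N-1}.
\]
Stirling's formula now yields \eqref{eq:generating}. For $\theta=1$, the bracket in \eqref{eq:generating} equals $\Lambda$, so $\sum_j\nu_j=O(\mu)$. By Lemma~\ref{lem:formula} with $d=t=0$, the expected number of ordered bad triples in $S$ is
$\sum_s\binom{s+2}{2}\mu\nu_s=O(N^2\mu^2)$.
\end{proof}

\subsection{Configurations That Create Triangles}

\begin{lemma}\label{lem:rare}
Let $\varepsilon=10^{-3}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The expected number of pairs in $S^2$ at distance at most $0.32N$ is at most $\mu X^{1/2-\varepsilon}$.
\item The expected number of triples in $S^3$ with all distances at most $0.35N$ is at most $\mu X^{1-\varepsilon}$.
\item The expected number of hinges $(x,x';y,z)\in S^4$ satisfying at least one of the following conditions is at most $\mu X^{3/2-\varepsilon}$:
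\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dist(x,x')\ge0.35N$;
\item $\dist(x,x')\ge0.32N$ and $\dist(y,z)\le0.35N$;
\item $(x,y,z)$ is bad.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
There are polynomially many types, and
\[
 (\tfrac12-\varepsilon)\log\Lambda>0.626,\qquad
 (1-\varepsilon)\log\Lambda>1.253,\qquad
 (\tfrac32-\varepsilon)\log\Lambda>1.881.
\]
It thus suffices to show that each relevant type contributes $\lesssim\mu e^{\kappa N}$, with $\kappa=0.626$, $1.253$, and $1.881$, respectively.

Let $L(u)=u\log u$, with $L(0)=0$. For $0\le\tau\le\sigma\le1$, define
\begin{align*}
 W(\sigma)&=\sigma\log64-L(1-\sigma)+L(8-\sigma)-L(8),\\
 F(\sigma,\tau)&=\bigl[L(\sigma+2\tau)-L(3\tau)-L(\sigma-\tau)+\tau\log49\bigr]
 +\bigl[L(\tau)+L(7-\tau)-L(7)\bigr].
\end{align*}
Stirling's formula gives $\nu_j\lesssim e^{NW(j/N)}$. Together with Vandermonde's identity and $d+s\le N$, it also gives
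\begin{equation}\label{eq:Phi}
 \Phi:=\binom{a+t}{t}\binom{b+t}{t}\binom{c+t}{t}\frac{49^t}{\binom{8N-d-s}{t}}
 \le\binom{s+2t}{3t}\frac{49^t}{\binom{7N}{t}}
 \lesssim e^{NF(s/N,\,t/N)}.
\end{equation}
The contribution of a type is $\mu\nu_{d+s}\Phi$.

Since $W'(\sigma)=\log\bigl(64(1-\sigma)/(8-\sigma)\bigr)$, the function $W$ is concave, and it increases on $[0,8/9]$. The first bracket in $F$ is homogeneous of degree one. The second is convex and vanishes at $\tau=0$. Hence
\begin{equation}\label{eq:scale}
 F(\lambda\sigma,\lambda\tau)\le\lambda F(\sigma,\tau)\qquad(0\le\lambda\le1).
\end{equation}

\smallskip
\noindent\emph{Part (i).} This follows from $W(0.32)=0.6141\ldots<0.626$.

\smallskip
\noindent\emph{Part (ii).} Here $d=0$, and the three distances add up to $2s+t\le1.05N$. Put
\[
 g(\tau)=W(\sigma)+F(\sigma,\tau),\qquad\text{where }\sigma=0.525-\tau/2,\quad0\le\tau\le0.35.
\]
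Write $(s/N,t/N)=\lambda(\sigma,\tau)$ with $(\sigma,\tau)$ on this segment and $0\le\lambda\le1$. By \eqref{eq:scale} and the monotonicity of $W$,
\[
 W(s/N)+F(s/N,t/N)\le W(\sigma)+\max\{0,F(\sigma,\tau)\}\le\max\{g(0),g(\tau)\}.
\]
In the interior of the segment,
\begin{align*}
 g'(\tau)&=-\tfrac12W'(\sigma)+\tfrac32\log\bigl((\sigma+2\tau)(\sigma-\tau)\bigr)+\log\frac{49}{27\tau^2(7-\tau)},\\
 g''(\tau)&=\tfrac14W''(\sigma)+\frac94\left(\frac1{\sigma+2\tau}-\frac1{\sigma-\tau}\right)-\frac2\tau+\frac1{7-\tau}<0.
\end{align*}
Substitution gives $g(0.13)=1.198\ldots$ and $g'(0.13)=-0.167\ldots$. A concave function lies below its tangent, so $g<1.2+0.2\cdot0.13<1.253$ throughout.

\smallskip
\noindent\emph{Part (iii)(a).} Here $d\ge0.35N$, so $s\le0.65N$. We have
\[
 \frac{\partial F}{\partial\tau}=\log\frac{49(\sigma+2\tau)^2(\sigma-\tau)}{27\tau^2(7-\tau)},
 \qquad
 \frac{\partial^2F}{\partial\tau^2}=\frac4{\sigma+2\tau}-\frac2\tau-\frac1{\sigma-\tau}+\frac1{7-\tau}<0.
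\]
At $(\sigma,\tau)=(0.65,0.383)$, we find $F<0.691$ and $0<\partial F/\partial\tau<0.001$. Thus $F(0.65,\tau)<0.692<0.65\log2.9$ for all $\tau$. By \eqref{eq:Phi} and \eqref{eq:scale}, it follows that $\Phi\lesssim2.9^s$. Applying \eqref{eq:generating} with $\theta=2.9$, we obtain
\[
 \nu_{d+s}\Phi\lesssim2.9^{-0.35N}\sum_j\nu_j\,2.9^j
 \lesssim\left[\frac{7^7}{8^6}\cdot2.9^{0.65}\left(1-\frac1{185.6}\right)^{-7}\right]^N.
\]
The logarithm of the bracket is less than $1.145+0.693+0.038<1.881$.

\smallskip
\noindent\emph{Part (iii)(b).} Let $j=b+c+t$. Then $t\le j\le\dist(y,z)\le0.35N$ and $a\le0.68N-j$. First,
\[
 \binom{b+t}{t}\binom{c+t}{t}\le\binom{j+t}{2t}
 =\prod_{i=1}^{j-t}\frac{2t+i}{i}\le2^{j-t}\binom jt.
\]
Second, the arithmetic--geometric mean inequality gives
\[
 49^t\frac{\binom{a+t}{t}}{\binom{7N}{t}}
 \le\left(49\,\frac{a+(t+1)/2}{7N-t}\right)^t\le\rho^t,
 \qquad\rho:=49\,\frac{0.68N-(j-1)/2}{6.65N}.
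\]
Therefore $\Phi\le(\rho+2)^j$. If $j\le0.3N$, then $\rho<5.1$ and $\Phi\le7.1^{0.3N}$. Otherwise $\rho<3.91$ and $\Phi\le5.91^{0.35N}$. In both cases $\Phi\le e^{0.622N}$. Finally, $\nu_{d+s}\lesssim X$ by \eqref{eq:generating}, and $\log\Lambda+0.622<1.881$.

\smallskip
\noindent\emph{Part (iii)(c).} Here $t=0$, so $\nu_{d+s}\Phi=\nu_{d+s}\lesssim X$.
\end{proof}

\section{Random Thinning and Local Sparsification}\label{sec:thinning}

With $C_0$ and $\varepsilon$ as in Section~\ref{sec:counts}, set
\begin{equation}\label{eq:parameters}
 \eta=\frac{\varepsilon}{20},\qquad p=X^{-1/2+\eta},\qquad D=24C_0N^2\mu.
\end{equation}

\begin{lemma}\label{lem:sparse}
For all sufficiently large $N$, there are a permutation $\pi$ and a set $R\subseteq S$ such that $\mathcal G=\mathcal H[R]$ satisfies
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|R|\ge p\mu/2$;
\item $\Delta(\mathcal G)\le8p^2D$;
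\item $\mathcal G$ is triangle-free.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $k(x,y)$ denote codegree in $\mathcal H$. The following terms refer to $\mathcal H$ before thinning.
\begin{itemize}
\item A vertex is \emph{overloaded} if its degree exceeds $D$.
\item A pair of distinct vertices is \emph{forbidden} if $\dist(x,y)\le0.32N$ or $k(x,y)>X^{1/2+2\eta}$.
\item A pair is \emph{heavy} if $k(x,y)>X^{1/2-7\eta}$, and \emph{light} otherwise.
\item An edge is \emph{irregular} if it contains a heavy pair at distance greater than $0.35N$.
\item A triangle is \emph{clean} if none of its edges is irregular or contains an overloaded vertex or a forbidden pair.
\end{itemize}
We estimate the expected numbers of these objects. Recall that $\E|E(\mathcal H)|\lesssim\mu X$ and $D\lesssim X$.

\smallskip
\noindent\emph{Vertices, pairs, and edges.}
Both the degrees and the codegrees sum to $3|E(\mathcal H)|$. By Lemma~\ref{lem:degree}, the expected number of overloaded vertices is at most $\mu/8$. Using also Lemma~\ref{lem:rare}(i), the expected number of forbidden pairs is $\lesssim\mu X^{1/2-2\eta}$. The number of irregular edges is at most
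\[
 X^{-1/2+7\eta}\sum_{\dist(x,x')>0.35N}k(x,x')^2.
\]
The sum is at most the number of hinges in Lemma~\ref{lem:rare}(iii)(a). The expected number of irregular edges is thus at most $\mu X^{1+7\eta-\varepsilon}=\mu X^{1-13\eta}$.

In an edge of a clean triangle, every pair has codegree at most $X^{1/2+2\eta}$, and every heavy pair has distance at most $0.35N$. We now count clean triangles, in the notation of \eqref{eq:triangle}.

\smallskip
\noindent\emph{Triangles on six vertices.}
Suppose that one of the pairs $uv,vw,wu$ is light, say $wu$. There are at most $|S|(2D)^2$ choices for $v$, the two edges through $v$, and the vertices $u,w$ in them. There are then at most $X^{1/2-7\eta}$ choices for $v'$. If instead all three pairs are heavy, then $(u,v,w)$ is counted in Lemma~\ref{lem:rare}(ii), and each of $u',v',w'$ has at most $X^{1/2+2\eta}$ choices. The expected total is
\[
 \lesssim\mu X^{5/2-7\eta}+\mu X^{5/2+6\eta-\varepsilon}\lesssim\mu X^{5/2-7\eta}.
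\]

\smallskip
\noindent\emph{Triangles on five vertices.}
We may assume that $u'=w'=r$. The edges are then $\{v,r,u\}$, $\{v,r,w\}$, and $\{u,w,v'\}$. If $uw$ is light, there are at most $6|E(\mathcal H)|$ choices for $(v,r,u)$, at most $X^{1/2+2\eta}$ for $w$, and at most $X^{1/2-7\eta}$ for $v'$. If $uw$ is heavy, then $(v,r;u,w)$ is a hinge as in Lemma~\ref{lem:rare}(iii)(b), and $v'$ has at most $X^{1/2+2\eta}$ choices. The expected total is
\[
 \lesssim\mu X^{2-5\eta}+\mu X^{2+2\eta-\varepsilon}\lesssim\mu X^{2-5\eta}.
\]

\smallskip
\noindent\emph{Triangles on four vertices.}
If $u'=v'=w'=r$, then $(r,v;u,w)$ is a hinge as in Lemma~\ref{lem:rare}(iii)(c). The expected total is at most $\mu X^{3/2-20\eta}$.

\smallskip
\noindent\emph{Thinning.}
Form $S_p\subseteq S$ by keeping each vertex independently with probability $p$. From now on, expectations are over both $\pi$ and this choice, so $\E|S_p|=p\mu$. An object on $j$ vertices survives with probability $p^j$. Up to polynomial factors, we have the following upper bounds.
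\begin{center}
\begin{tabular}{lccc}
\toprule
object & vertices & expected number in $S$ & expected number in $S_p$\\
\midrule
forbidden pair & $2$ & $\mu X^{1/2-2\eta}$ & $p\mu X^{-\eta}$\\
irregular edge & $3$ & $\mu X^{1-13\eta}$ & $p\mu X^{-11\eta}$\\
clean triangle & $4$ & $\mu X^{3/2-20\eta}$ & $p\mu X^{-17\eta}$\\
clean triangle & $5$ & $\mu X^{2-5\eta}$ & $p\mu X^{-\eta}$\\
clean triangle & $6$ & $\mu X^{5/2-7\eta}$ & $p\mu X^{-2\eta}$\\
\bottomrule
\end{tabular}
\end{center}
The total number $Z$ of such objects in $S_p$ therefore satisfies $\E Z=o(p\mu)$.

Let $Y$ count the vertices of $S_p$ that are overloaded or have degree greater than $8p^2D$ in $\mathcal H[S_p]$. Condition on $\pi$ and on the survival of a given vertex that is not overloaded. Its expected degree in $\mathcal H[S_p]$ is at most $p^2D$, so by Markov's inequality this degree exceeds $8p^2D$ with probability at most $1/8$. Hence $\E Y\le p\mu/8+p\mu/8$, and some outcome satisfies
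\[
 |S_p|-Y-Z\ge\left(\tfrac34-o(1)\right)p\mu\ge\tfrac12p\mu.
\]

Fix such an outcome. Delete the vertices counted by $Y$, together with one vertex of each object counted by $Z$, and let $R$ be the remaining set. Properties (i) and (ii) hold. The set $R$ contains no overloaded vertex, forbidden pair, or irregular edge, so any triangle in $\mathcal H[R]$ would be clean. All clean triangles have been destroyed, which proves (iii).
\end{proof}

\section{Proof of the Main Lower Bound}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:outer}]
Take $\mathcal G$ from Lemma~\ref{lem:sparse} and put $\Delta=8p^2D$. By \eqref{eq:parameters} and Lemma~\ref{lem:degree},
\[
 \log\Delta=2\eta N\log\Lambda+O(\log N)=\Theta(N).
\]
Combining \eqref{eq:alpha} with Theorem~\ref{thm:cm}, we get
\[
 H_{9,3}(N)\ge\alpha(\mathcal G)
 \ge\frac{p\mu}{2C_{\mathrm{CM}}}\sqrt{\frac{\log\Delta}{192C_0\,p^2N^2\mu}}
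 =\Omega\!\left(\sqrt{\frac{\mu}{N}}\right).
\]
Since $\mu=\Theta(\sqrt N\Lambda^N)$, the right-hand side is $\Omega(N^{-1/4}\Lambda^{N/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $N=\lfloor n/4\rfloor$. Padding with constant coordinates and using \eqref{eq:concat} gives $T(n)\ge H_{9,3}(N)$. As $n/4-1<N\le n$, the result follows from Theorem~\ref{thm:outer} with $c=c_1\Lambda^{-1/2}$.
\end{proof}

\section{Conclusion and Future Directions}\label{sec:conclusion}

The factor $\sqrt n$ that Han, Sun, and Ge gained over the deletion method can also be gained among perfect matchings, despite the large codegrees. The same is true when every triple must be separated in at least $m$ coordinates. Let $T(n,m)$ be the largest size of a ternary code with this property \cite{BKKNSVZ26}.

\begin{theorem}
For every fixed $m\ge1$, we have $T(n,m)=\Omega\bigl(n^{3/4-m}(4096/2187)^{n/4}\bigr)$.
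\end{theorem}

\begin{proof}
Call a triple bad if fewer than $m$ coordinates separate it, and redefine $\mathcal H$ and hinges accordingly. In \eqref{eq:formula} with $d=0$ and $t<m$, each type contributes $O(N^{2t})\mu\nu_s$. Thus $\E|E(\mathcal H)|=O(N^{2m}\mu^2)$.

Parts (i) and (ii) of Lemma~\ref{lem:rare} are unaffected. The conditions in part (iii) depend only on the diagram. Fix a diagram satisfying one of them, and split $\mathcal F$ into classes according to the number of coordinates with each equality pattern. There are polynomially many classes, so in \eqref{eq:diagram} we may replace $|\mathcal F|$ by the size of the largest class, at the cost of a polynomial factor.

Now make the four words equal in the $O(m)$ coordinates that separate $(x,x',y)$ or $(x,x',z)$ and, in case (c), in those that separate $(x,y,z)$. Every distance and every argument of a factorial changes by $O(m)$. The expression therefore becomes \eqref{eq:formula}, up to a factor $N^{O(m)}$. The numerical inequalities in Lemma~\ref{lem:rare} are strict and the exponents are continuous, so shifting the distance thresholds by $O(m)$ does not affect part (iii).

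Sections~\ref{sec:thinning} and~\ref{sec:proof} now apply with $D=\Theta(N^{2m}\mu)$, and give a code of size $\Omega(N^{1/2-m}\sqrt\mu)$. After concatenation with the Tetra code, each separating coordinate yields at least one separating ternary coordinate.
\end{proof}

We do not know whether $T(n)=\Omega((4096/2187)^{n/4})$. The negative power of $n$ in Theorem~\ref{thm:main} comes from the factor $N^2$ in Lemma~\ref{lem:degree}: all splittings $s=a+b+c$ contribute equally to the number of bad triples. The more important question, whether the base $(4096/2187)^{1/4}$ can be exceeded, also remains open.

\end{document}
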